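\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\bfa{{\mathbf a}}\def\bfn{{\mathbf n}}\def\bfx{{\mathbf x}}\def\bfz{{\mathbf z}}
\def\bfv{{\mathbf v}}\def\bfw{{\mathbf w}}
\def\bfxi{{\boldsymbol\xi}}\def\bfzet{{\boldsymbol\zeta}}
\def\A{{\mathbb A}}\def\F{{\mathbb F}}\def\G{{\mathbb G}}\def\PP{{\mathbb P}}\def\Z{{\mathbb Z}}
\def\Ql{{\overline{\mathbb Q}_\ell}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cD{{\mathcal D}}\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}\def\cQ{{\mathcal Q}}\def\cT{{\mathcal T}}\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}\def\cY{{\mathcal Y}}
\def\grM{{\mathfrak M}}\def\grm{{\mathfrak m}}\def\grS{{\mathfrak S}}\def\grJ{{\mathfrak J}}
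\def\le{\leqslant}\def\ge{\geqslant}
\def\pD#1{{}^p\!D^{\le #1}}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[The Hilbert--Kamke problem in function fields]{The Hilbert--Kamke problem in function fields below the convexity barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge 3$ and $s\ge \frac12k(k+3)+4$, and let $\F_q$ be a fixed field of large characteristic. We prove the Hardy--Littlewood asymptotic formula, with a power saving, for the number of solutions in $\F_q[t]$ of
\[
x_1^j+\ldots+x_s^j=n_j\quad(1\le j\le k)
\]
that lie outside a fixed hypersurface. The formula is uniform in $\bfn$. The convexity barrier lies at $k(k+1)$ variables and at least $\frac12k(k+1)$ are necessary, so this determines asymptotically the number of summands required.
\end{abstract}
\maketitle

\section{Introduction}
The Hilbert--Kamke problem concerns the solubility of the system
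\begin{equation}\label{1.1}
x_1^j+\ldots+x_s^j=n_j\quad(1\le j\le k).
\end{equation}
Write $K=\frac12k(k+1)$. Variables of size $X$ must cover about $X^K$ right hand sides, and one expects about $X^{s-K}$ solutions once $s$ is a little larger than $K$. Square-root cancellation in the circle method detects these solutions only when $X^{s-K}$ exceeds $X^{s/2}$. This is the convexity barrier $s=2K$.

Over the integers, Arkhipov \cite{Ark} obtained the asymptotic formula with $O(k^2\log k)$ variables. The main conjecture in Vinogradov's mean value theorem \cite{BDG,Woo19} gives it with $2K+1$ variables, and Wooley \cite{Woo22} reached the barrier itself. In $\F_q[t]$ the main conjecture is also known when the characteristic exceeds $k$ (see \cite[Theorem 17.1]{Woo19}), and it leads to the same barrier. For a single equation of degree $k$, the geometric estimates of Sawin \cite{Saw} and Hase-Liu \cite{HL} reach $2k+1$ variables, which is again the limit of square-root cancellation.

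In this paper we close almost all of the gap between $K$ and $2K$ over $\F_q[t]$, for fixed $q$ of large characteristic. We obtain nothing new over the integers.

Let $\cP_d$ be the space of polynomials in $t$ of degree at most $d$, and suppose that $n_j\in\cP_{je}$ $(1\le j\le k)$. Put $X=q^e$. When $v$ is monic and irreducible, write $|v|=q^{\deg v}$ and
\[
\sigma_v=\lim_{h\to\infty}|v|^{h(k-s)}\#\{\bfx \bmod v^h:\ \bfx\text{ satisfies \eqref{1.1} modulo }v^h\}.
\]
Let $\sigma_\infty$ be the corresponding density at $v=t$ for the polynomials $t^{je}n_j(1/t)$. The singular integral and singular series are
\[
\grJ_{s,k}(\bfn)=q^{s-k}\sigma_\infty\quad\text{and}\quad\grS_{s,k}(\bfn)=\prod_{v\ne\infty}\sigma_v .
\]
Given $\Phi\in\Z[X_1,\ldots,X_s]$, let $A^*_{s,k}(\bfn)$ be the number of solutions $\bfx\in\cP_e^s$ of \eqref{1.1} for which $\Phi(\bfx)$ is not the zero polynomial.

\begin{theorem}\label{t1.1}
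Suppose that $k\ge3$ and $s\ge\frac12k(k+3)+4$. There are positive numbers $\delta,p_0,e_0$ and a non-zero polynomial $\Phi$, all depending only on $s$ and $k$, with the following property. If $\F_q$ has characteristic exceeding $p_0$, and $e\ge e_0$, then for all $n_j\in\cP_{je}$ $(1\le j\le k)$ one has
\[
A^*_{s,k}(\bfn)=\grJ_{s,k}(\bfn)\grS_{s,k}(\bfn)X^{s-K}+O(X^{s-K-\delta}).
\]
Moreover, one has $\grJ_{s,k}(\bfn)\grS_{s,k}(\bfn)=q^{s-k}(1+O(q^{-1/4}))$.
\end{theorem}

The number of variables here is below $k(k+1)$ for every $k\ge4$. There are $q^{Ke+k}$ right hand sides and only $q^{s(e+1)}$ choices for $\bfx$, so almost no $\bfn$ is represented when $s<K$ and $e$ is large. We therefore have the following consequence.

\begin{corollary}\label{c1.2}
Let $k\ge3$, and let $\F_q$ have characteristic large in terms of $k$. Let $H_q(k)$ be the least $s$ such that, for all large $e$, the system \eqref{1.1} is soluble in $\cP_e^s$ whenever $n_j\in\cP_{je}$ $(1\le j\le k)$. Then
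\[
\tfrac12k(k+1)\le H_q(k)\le\tfrac12k(k+1)+k+4 .
\]
\end{corollary}

We apply the circle method, but we never take absolute values on the minor arcs. Instead we degenerate the space of solutions to a cone of polynomial curves through a general point. In \S\S2 and 3 we show that the curves which deform badly form a subset of large codimension. After fixing a dissection in \S4, we show in \S5 that all the other curves contribute only to the major arcs. This yields in \S6 a minor arc estimate far beyond square-root cancellation. The major arcs are treated in \S7, where the proof is completed, and \S8 contains some closing remarks.

Several of the ideas have earlier sources. The cohomological approach to the circle method follows Browning and Sawin \cite{BS} and Sawin \cite{Saw}. Bounding an error term by the dimension of a singular locus goes back to Hooley and Katz \cite{Hoo}, and weighted degenerations are used by Hase-Liu \cite{HL2}. The role of Fujita invariants in \S2 comes from the work of Lehmann and Tanimoto \cite{LT}, and we rely there on a recent preprint of Xu \cite{Xu}. The degeneration in \S3 is a form of Mori's bend-and-break. The local model in \S5 adapts Drinfeld's proof \cite{Dri} of the Grinberg--Kazhdan theorem, and Lemma \ref{l6.1} is an instance of transversality in the sense of Saito \cite{Sai}.

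Throughout, we put $r=s-k-1$ and $\iota=r-K$, so that $\iota\ge3$. For a tuple $\bfx$ of any length we write
\[
F(\bfx)=\Bigl(\sum_ix_i^j\Bigr)_{1\le j\le k}\quad\text{and}\quad J(\bfx)=(jx_i^{j-1})_{j,i}.
\]
The characteristic is always $0$ or large in terms of $s$ and $k$. Then $J$ has rank $k$ exactly at the points with at least $k$ distinct coordinates. By Vandermonde's determinant, these include all non-zero solutions of $F=0$ in at most $s$ variables. We identify $\cP_d$ with $H^0(\PP^1,\cO(d))$. Implicit constants depend on $s$ and $k$, and also on $e$ when we write $\ll_e$ or $O_e$. They never depend on the field or on $\bfn$.

\section{Curves through a general point}
For a point $\bfxi\in\A^r$ over an algebraically closed field, put
\[
\cM_c(\bfxi)=\{\bfx\in\cP_c^r:\ \bfx(0)=\bfxi,\ F(\bfx)=F(\bfxi)\}.
\]
When $0\le B\le c$, let $h_B(\bfx)$ be the dimension of the cokernel of
\[
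J(\bfx):\cP_{c-B}^r\to\bigoplus_{j=1}^k\cP_{jc-B}.
\]
Suppose that the map of bundles $J(\bfx):\cO(c)^r\to\bigoplus_j\cO(jc)$ is generically surjective. Let $\cT_\bfx$ be its kernel and $\tau(\bfx)$ the length of its cokernel. Since $H^1(\cO(c-B))=0$, we have
\begin{equation}\label{2.1}
h_B(\bfx)=\tau(\bfx)+h^1(\cT_\bfx(-B)).
\end{equation}

The substitution $t\mapsto\lambda t$ defines an action of $\G_m$ that contracts $\cM_c(\bfxi)$ to the constant curve and preserves $h_B$. We often use the following fact. Let $\G_m$ act on $\A^1\times\A^N$ with weight one on $\A^1$ and positive weights on $\A^N$, and let $\cN$ be a closed invariant subset. Every component of $\cN$ contains the origin, so the fibres over $1$ and $0$ satisfy
\begin{equation}\label{2.2}
\dim\cN_1\le\dim\cN_0 .
\end{equation}

For the rest of this section we work over $\mathbb C$. Let $V\subset\PP^{r-1}$ be the smooth complete intersection $F=0$, let $\widehat V\subset\A^r$ be its cone, and let $H$ be the hyperplane class. Thus $-K_V=\iota H$. There is a countable union $\Sigma$ of proper closed subsets of $V$ such that every rational curve not contained in $\Sigma$ is free \cite[II.3.11]{Kol}. Call a non-zero point $\bfxi\in\widehat V$ \emph{ordinary} if its image lies outside $\Sigma$.

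\begin{lemma}\label{l2.1}
Let $\bfxi$ be ordinary. Those $\bfx\in\cM_c(\bfxi)$ whose coordinates have a greatest common divisor of degree $b$, as sections of $\cO(c)$, form a set of dimension at most $\iota c-(\iota-1)b$. For such $\bfx$ one has $\tau(\bfx)=(K-k)b$, and every summand of $\cT_\bfx$ has degree at least $b$. Moreover $\cM_c(\bfxi)$ is irreducible of dimension $\iota c$.
\end{lemma}

\begin{proof}
Suppose first that $b=0$. Then $\bfx$ defines a morphism $f:\PP^1\to V$, and $\cT_\bfx$ is an extension of $f^*T_V$ by $\cO$. So $\cT_\bfx$ is nef of degree $\iota c$, and the tangent space $H^0(\cT_\bfx(-1))$ has dimension $\iota c$.

In general write $\bfx=g\bfx'$, where $g\in\cP_b$ satisfies $g(0)=1$ and $\bfx'\in\cM_{c-b}(\bfxi)$ has no base point. Such pairs form a set of dimension at most $b+\iota(c-b)$. The $j$-th row of $J(\bfx)$ is $g^{j-1}$ times that of $J(\bfx')$. This gives the value of $\tau(\bfx)$ and shows that $\cT_\bfx=\cT_{\bfx'}(b)$.

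The scheme $\cM_c(\bfxi)$ is cut out of $\A^{rc}$ by $Kc$ equations. It is therefore a complete intersection, and it is smooth outside codimension $\iota-1\ge2$. Thus it is normal. Being a cone, it is connected, and hence irreducible.
\end{proof}

We use two results from birational geometry. Xu \cite[Theorem 1.1]{Xu} proves that the smooth locus of a klt Fano variety contains a free rational curve. The second result is a special case of a theorem of Birkar and Zhang \cite[Theorem 8.1]{BZ}. There is a number $\vartheta<1$, depending only on $r$, with the following property. Let $Y$ be smooth and projective of dimension at most $r$, let $D$ be a reduced simple normal crossing divisor, and let $M$ be a nef Cartier divisor. Then
\begin{equation}\label{2.3}
K_Y+D+M\ \text{big}\quad\Longrightarrow\quad K_Y+D+\vartheta M\ \text{big}.
\end{equation}

\begin{lemma}\label{l2.2}
Let $Y_0\subsetneq V$ be an irreducible subvariety of positive dimension, not contained in $\Sigma$, and let $Y\to Y_0$ be a resolution. Then $K_Y+\iota H$ is big.
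\end{lemma}

\begin{proof}
Otherwise $K_Y+aH$ is pseudo-effective but not big for some $a\ge\iota$. Choose $\Delta\sim_{\mathbb R}aH$ with $(Y,\Delta)$ klt. By \cite{BCHM} this pair has a good minimal model. The fibres of its canonical fibration have positive dimension, and $\Delta$ is big on a general fibre. Run the minimal model program for the pair with boundary $\frac12\Delta$ over the base of this fibration. By \cite{BCHM} we obtain a birational contraction $Y\dashrightarrow Y'$ to a Mori fibre space, on whose fibres $K_{Y'}+\Delta'$ is numerically trivial. Its general fibre is a klt Fano variety.

Xu's theorem gives a free rational curve in the smooth locus of such a fibre. A general deformation in $Y'$ avoids any given subset of codimension two \cite[II.3.7]{Kol}. It therefore lies in an open set that is isomorphic to an open subset of $Y$. We obtain a free curve $C$ on $Y$ with $-K_Y\cdot C=aH\cdot C$, which we may suppose to pass through a very general point $y$.

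Let $\bfxi$ be an ordinary point above the image of $y$. The Fano manifold $V$ has a very free curve through this image \cite[IV.3.9, V.2.13]{Kol}. Pass to multiple covers so that this curve and $C$ have the same degree $c$. The deformations of $C$ in $Y$ that send $0$ to $y$ form a family of dimension $ac\ge\iota c$ in $\cM_c(\bfxi)$. By Lemma \ref{l2.1}, every member of $\cM_c(\bfxi)$ then lies over $Y_0$. But the deformations of the very free curve fixing the image of $0$ dominate $V$, and this is a contradiction.
\end{proof}

\begin{lemma}\label{l2.3}
There is a number $\theta<\iota$ with the following property. If $\bfxi$ is ordinary and $W\subsetneq\widehat V$ is closed, then the members of $\cM_c(\bfxi)$ with image in $W$ form a set of dimension at most $\theta c+r$.
\end{lemma}

\begin{proof}
Let $Y,D,M$ be as in \eqref{2.3}, with $K_Y+D+M$ big. Consider an irreducible family of maps $f:\PP^1\to Y$ that dominates $Y$ and satisfies $f^{-1}(D)\subseteq\{\infty\}$. At a general point, its tangent space embeds in $H^0(f^*T_Y(-\log D))$ and generates this bundle generically. The bundle is therefore nef, and the dimension of the family is at most
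\begin{equation}\label{2.4}
-(K_Y+D)\cdot f+\dim Y\le\vartheta M\cdot f+r .
\end{equation}

Now let $S$ be a component of the set in question, let $W_0\subseteq W$ be the variety that it sweeps out, and let $Y_0$ be the closure of the image of $W_0$ in $V$.

Suppose that $Y_0\ne V$. Write a general member of $S$ as $g\bfx'$ with $g\in\cP_b$, as in Lemma \ref{l2.1}. If $Y_0$ is a point then $\dim S\le c$. Otherwise Lemma \ref{l2.2} allows us to apply \eqref{2.4} to the curves $\bfx'$, with $D=0$ and $M=\iota H$. This gives $\dim S\le b+\vartheta\iota(c-b)+r$.

Suppose instead that $Y_0=V$, so that $W_0$ is generically finite over $V$. Take a resolution $Y$ of the closure of $W_0$ in $\PP^r$ that also maps to $V$. Let $H'$ be the pullback of the hyperplane at infinity, and arrange that its support $D$ has simple normal crossings. Both $K_Y+\iota H$ and $H'-H$ are linearly equivalent to effective divisors, and $D$ is big. Hence $K_Y+D+\iota H'$ is big, and \eqref{2.4} gives $\dim S\le\vartheta\iota c+r$.

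We may therefore take $\theta=\max\{1,\vartheta\iota\}$.
\end{proof}

\begin{lemma}\label{l2.4}
Let $\bfxi$ be ordinary, and suppose that $c$ is large in terms of $B$. Then for all $w\ge0$ one has
\begin{equation}\label{2.5}
\dim\{\bfx\in\cM_c(\bfxi):h_B(\bfx)\ge w\}\le\iota c-w/K .
\end{equation}
\end{lemma}

\begin{proof}
Where $h^1(\cT_\bfx(-B))=0$, this follows from \eqref{2.1} and Lemma \ref{l2.1}. Elsewhere the same lemma gives $b<B$ and $h_B(\bfx)\le(K+r)B$. It therefore suffices to show that an irreducible set $S$ on which $h^1(\cT_\bfx(-B))>0$ has dimension at most $\theta c+r(B+1)$.

Fix $\bfx$ modulo $t^B$ to obtain an irreducible subset $S'$ with $\dim S'\ge\dim S-rB$. Tangent vectors to $S'$ at $\bfx$ are sections of $\cT_\bfx(-B)$, and so they lie in a proper subbundle. Hence the closure of $\{(\bfx(t),t):\bfx\in S',\ t\in\A^1\}$ is a proper irreducible subvariety of $\widehat V\times\A^1$. It dominates $\A^1$, so its fibre $W$ over $0$ is a proper closed subset of $\widehat V$.

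Let $\cN$ be the closure of the set of pairs $(\lambda,\bfx(\lambda t))$ with $\lambda\ne0$ and $\bfx\in S'$. Every member of $\cN_0$ lies in $\cM_c(\bfxi)$ and has image in $W$. By \eqref{2.2} and Lemma \ref{l2.3}, we conclude that $\dim S'\le\theta c+r$.
\end{proof}

\section{Passage to positive characteristic}
Lemma \ref{l2.4} survives reduction modulo large primes for any single value of $c$. We reach all degrees by breaking a curve into many curves of degree $c$.

\begin{lemma}\label{l3.1}
Let $B_0$ be a natural number. There are an integer $c\ge4B_0$ and a non-zero polynomial $\Phi_0\in\Z[X_1,\ldots,X_r]$ with the following property. Let $e$ be large, and put
\[
m=\lceil e/c\rceil\quad\text{and}\quad B=e-(c-B_0)m .
\]
Let $\bfxi$ be a point over any algebraically closed field $\kappa$ with $\Phi_0(\bfxi)\ne0$. Then $F(\bfxi)$ is a regular value of $F$, and for all $w\ge0$ one has
\[
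\dim\{\bfx\in\cM_e(\bfxi):h_B(\bfx)\ge w\}\le\iota e+(r+1)m-w/K .
\]
\end{lemma}

\begin{proof}
Choose $c$ so that Lemma \ref{l2.4} holds with $B_0+1$ in place of $B$. The sets in \eqref{2.5} are closed cones, so their dimensions are upper semicontinuous as $\bfxi$ varies over $\A^r_\Z$. Hence \eqref{2.5} holds on a non-empty open subset of $\A^r_\Z$, and so wherever some non-zero integral polynomial $\Phi_0$ does not vanish. The critical values of $F$ lie in a hypersurface, so after multiplying $\Phi_0$ by a further factor we also have the first assertion.

Let $S$ be a component of the set to be estimated, and let $\bfx^0\in S$. The polynomial $\Phi_0(\bfx^0(t))$ is non-zero, so we may choose distinct $t_1,\ldots,t_m\in\kappa$ at which it does not vanish. Put $\bfxi_i=\bfx^0(t_i)$. The conditions $\bfx(t_i)=\bfxi_i$ lower the dimension of $S$ by at most $rm$.

Put $\varpi(t)=\prod_i(t-t_i)$ and
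\[
\mathcal R=\kappa[\lambda,t,u]/(\varpi(t)-\lambda u).
\]
This ring is free over $\kappa[\lambda]$ on the monomials $t^iu^a$ with $i<m$. Let $\mathcal R_a$ be spanned by $u^a$ together with those of these monomials whose degree in $u$ is less than $a$. At $\lambda\ne0$ the fibre of $\mathcal R_a$ is $\cP_{am}$, whence $\mathcal R_a\mathcal R_b\subseteq\mathcal R_{a+b}$. At $\lambda=0$, evaluation at $t_1,\ldots,t_m$ identifies it with the $m$-tuples of polynomials in $u$ of degree at most $a$ that share their coefficient of $u^a$.

Let $\cN$ consist of the pairs $(\lambda,\bfx)$, with $\bfx$ in the fibre of $\mathcal R_c^r$, that satisfy three conditions:
\begin{itemize}
\item the coefficient of $u^0$ in $\bfx$ takes the value $\bfxi_i$ at $t_i$ for each $i$;
\item $F(\bfx)=F(\bfxi)$;
\item the map $J(\bfx):\mathcal R_{c-B_0}^r\to\bigoplus_j\mathcal R_{jc-B_0}$ has corank at least $w$.
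\end{itemize}
This set is closed. It is invariant when $\lambda$ has weight one and the coefficients of $u^a$ have weight $a$. Since $e-B=(c-B_0)m$ and $e\le cm$, the fibre $\cN_1$ contains our subset of $S$.

A member of $\cN_0$ is a tuple of curves $\bfx^{(i)}\in\cM_c(\bfxi_i)$. On restricting $J(\bfx)$ to tuples whose top coefficient is zero, we see that its corank is at most $k+\sum_ih_{B_0+1}(\bfx^{(i)})$. By \eqref{2.2} and \eqref{2.5}, it follows that
\[
\dim S\le rm+\dim\cN_0\le rm+\iota cm-(w-k)/K .
\]
The lemma follows, since $cm<e+c$ and $m$ is large.
\end{proof}

\section{The Hardy--Littlewood dissection}
Let $B_1$ be large in terms of $s$ and $k$, and let $B_0$ be large in terms of $B_1$. Take $c,\Phi_0,m,B$ from Lemma \ref{l3.1}, and put
\[
L=(r+3)m\quad\text{and}\quad\Lambda=B_1m .
\]
For large $e$ we have $B>B_0m-c$, as well as $L,\Lambda\le B/10$ and $B\le e/3$. From now on we write the variables as $(\bfx,\bfz)$, where $\bfx$ has $r$ coordinates and $\bfz$ has $k+1$. We define
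\[
\Phi(\bfx,\bfz)=\Phi_0(\bfx)\prod_{i<j}(z_i-z_j).
\]

Until the end of \S7 we work over an arbitrary finite field $\F_Q$ of large characteristic, and we allow constants to depend on $e$. By a \emph{box} we mean the set $\cD$ of those $(\bfx,\bfz)\in\cP_e^s$ that have prescribed values at $l<L$ points of $\F_Q$ and prescribed coefficients $(\bfxi,\bfzet)$ of $t^e$. We require that $\Phi(\bfxi,\bfzet)\ne0$, and that $F_j(\bfxi)+F_j(\bfzet)$ be the coefficient of $t^{je}$ in $n_j$.

Fix a box. Let $\cA\subset\cP_e^r$ be the affine space of tuples with leading coefficients $\bfxi$. Let $\cB\subset\bigoplus_j\cP_{je}$ be the affine space of tuples with leading coefficients $F(\bfxi)$. By deleting leading terms we identify $\cB$ with the vector space $\bigoplus_j\cP_{je-1}$, of dimension $R=Ke$.

For $G$ in the projective space $\PP=\PP(\cP_B)$, put
\[
\cQ_G=\cB\Big/G\cdot\bigoplus_{j=1}^k\cP_{je-1-B}.
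\]
These spaces form a vector bundle $\cQ$ over $\PP$. The \emph{major arcs} are the points of the closed cone $\grM=\bigcup_G\cQ_G^\vee\subset\cB^\vee$, and the \emph{minor arcs} $\grm$ are its complement.

For $\bfz$ with leading coefficients $\bfzet$, let $\tau(\bfz)$ be the length of the cokernel of $J(\bfz)$. This is the degree of the greatest common divisor of its $k\times k$ minors. Let $Z\subseteq\A^{(k+1)e}$ be the open set on which $\tau(\bfz)\le\Lambda$. Put $Z^+=Z\times\cP_{\Lambda-1}^k$, and define
\[
\phi:Z^+\to\cB,\qquad\phi(\bfz,\bfw)=\bfn-F(\bfz)+\bfw .
\]

\begin{lemma}\label{l4.1}
The map $\PP\times Z^+\to\cQ$ induced by $\phi$ is smooth. The complement of $Z$ has codimension at least $\Lambda/k^6$.
\end{lemma}

\begin{proof}
Since $B\le e$, the image of $J(\bfz)\cP_{e-1}^{k+1}$ in $\cQ_G$ has as its cokernel a quotient of the cokernel of $J(\bfz)$. The latter is supported on $\A^1$, because the $\zeta_i$ are distinct, and it is killed by a polynomial of degree at most $\Lambda$. It is therefore spanned by $\cP_{\Lambda-1}^k$. This proves the first assertion.

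The minors of $J(\bfz)$ are constant multiples of Vandermonde determinants. At a given point of $\A^1$, let $z_a-z_b$ be a difference vanishing to the highest order, and consider the minor that omits $z_a$. We see that the local length of the cokernel is at most $\binom k2$ times the order of the common zero of $z_a-z_b$ and some difference not involving $z_a$. Hence, if $\tau(\bfz)>\Lambda$, two linearly independent differences have a common factor of degree at least $\Lambda/k^6$. A common factor of degree $d$ is a condition of codimension $d$.
\end{proof}

Fix a non-trivial additive character $\psi$ of $\F_Q$. The next two sections are devoted to the following estimate.

\begin{theorem}\label{t4.2}
One has
\[
Q^{-R}\sum_{\alpha\in\grm}\ \sum_{\substack{(\bfx,\bfz)\in\cD\\ \bfz\in Z}}\psi\bigl(\alpha(F(\bfx)+F(\bfz)-\bfn)\bigr)\ll_eQ^{(s-K)e+(r+1)m+k\Lambda+1-B/(10K)}.
\]
\end{theorem}

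\section{A local model}
We work over $\kappa=\overline\F_Q$ with constructible complexes of $\Ql$-sheaves. All functors are derived.

For $y\in\cP_d$, write $y_\lambda(t)=\lambda^dy(t/\lambda)$. Let $\pi\in\cP_l$ be the monic polynomial that vanishes at the $l$ finite points of the box, and choose $\bfa\in\cA$ taking the prescribed values there. Let $Y$ be either $\cB$ or $Z^+$. When $Y=\cB$, we understand $\phi$ to be the identity. Define
\[
\cX_Y=\{(\lambda,\bfx,y)\in\A^1\times\cA\times Y:\ F(\bfx)=\phi(y)_\lambda,\ \ \bfx\equiv\bfa_\lambda\!\!\pmod{\pi_\lambda}\}.
\]
The fibre over $\lambda=0$ lies in $\cM\times Y$, where
\[
\cM=\{\bfx\in\cA:\ F_j(\bfx)=F_j(\bfxi)t^{je}\ (1\le j\le k)\}.
\]
Let $j_Y$ be the inclusion in $\cX_Y$ of the part where $\lambda\ne0$. Let $\Psi_Y$ be the restriction of $(j_Y)_*\Ql$ to $\lambda=0$, regarded as a complex on $\cM\times Y$.

The substitution $t\mapsto1/t$ identifies $\cM$ with $\cM_e(\bfxi)$ and preserves $h_B$. Let $\cM^\flat$ be the closed subset on which $h_B>B/5$, and put $U=\cM\setminus\cM^\flat$. By Lemma \ref{l3.1}, we have
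\begin{equation}\label{5.1}
\dim\cM\le\mu\quad\text{and}\quad\dim\cM^\flat\le\mu-B/(5K),\quad\text{where }\mu=\iota e+(r+1)m .
\end{equation}
By \eqref{2.2}, every fibre of $F:\cA\to\cB$ also has dimension at most $\mu$.

\begin{lemma}\label{l5.1}
Let $\bfx^0\in U$. The base change map $\phi^*\Psi_\cB\to\Psi_{Z^+}$ is an isomorphism on $\{\bfx^0\}\times Z^+$. The Fourier transform of the restriction of $\Psi_\cB$ to $\{\bfx^0\}\times\cB$ is supported in $\grM$.
\end{lemma}

\begin{proof}
We may suppose that $t^l$ divides $\bfx^0$, since otherwise both complexes vanish. Since $F(\bfxi)$ is a regular value, the cokernel of $J(\bfx^0)$ is supported at $t=0$. By \eqref{2.1} its length $d$ is at most $B/5$, and every summand of $\cT_{\bfx^0}$ has degree at least $4B/5-1$. Hence
\begin{equation}\label{5.2}
H^1(\cT_{\bfx^0}(-l-3d-1))=0 .
\end{equation}
Some $k\times k$ submatrix $J'$ of $J$ has determinant $\Delta$ such that $\Delta(\bfx^0)$ vanishes to order exactly $d$ at $0$. We may suppose that it is formed from the first $k$ columns.

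The pairs $(\bfx,g)$, in which $g$ is a monic factor of $\Delta(\bfx)$ of degree $d$ coprime to its cofactor, form an \'etale neighbourhood of $\bfx^0$ in $\cA$. Let $\cX'$ be the pullback of $\cX_\cB$ to this neighbourhood. Put $M=\pi_\lambda g^2$. Let $\bar x_i$ be the remainder of $x_i$ modulo $M$ when $i\le k$, and modulo $Mg$ when $i>k$. For $\bfn'\in\cB$, consider the conditions
\begin{equation}\label{5.3}
\begin{gathered}
\bfx\equiv\bfa_\lambda\!\!\pmod{\pi_\lambda},\qquad\Delta(\bfx)\equiv0\!\!\pmod g,\qquad F(\bfx)\equiv\bfn'_\lambda\!\!\pmod g,\\
\adj J'(\bfx)\,(F(\bfx)-\bfn'_\lambda)\equiv0\!\!\pmod{Mg}.
\end{gathered}
\end{equation}
Modulo $Mg$ we have $F(\bfx)\equiv F(\bar\bfx)+MJ'(\bar\bfx)\mathbf u$ for some vector $\mathbf u$. Also $\adj J'(\bfx)\equiv\adj J'(\bar\bfx)$ modulo $M$. It follows that \eqref{5.3} holds for $\bfx$ if and only if it holds for $\bar\bfx$. Let $\cW$ be the affine space of triples $(\lambda,g,\bar\bfx)$, and let $\cY\subset\cW\times\cB$ be the closed subscheme defined by \eqref{5.3}. We have a morphism $\rho:\cX'\to\cY$ over $\A^1\times\cB$.

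We claim that $\rho$ is smooth at each point $(0,\bfx^0,t^d,\bfn')$. To check the lifting criterion, let $A$ be an Artin local $\kappa$-algebra, and let $I$ be an ideal killed by its maximal ideal. Take an $A/I$-point of $\cX'$ centred at the given point, together with a lift of its image to $\cY(A)$. By lifting the quotients in the divisions above, we obtain a lift $\bfx^*\in\cA(A)$ with the prescribed remainders.

The vector $E=F(\bfx^*)-\bfn'_\lambda$ has coefficients in $I$, and $\deg E_j<je$. Since $\bfx^*$ satisfies \eqref{5.3}, we find that $t^{l+3d}$ divides $\adj J'(\bfx^0)E$. Thus $E\in J'(\bfx^0)\,t^{l+2d}I[[t]]^k$.

Let $\mathcal E\subset\cO(e)^r$ be the subsheaf of sections that vanish at $\infty$, whose first $k$ coordinates vanish to order $l+2d$ at $0$, and whose other coordinates vanish to order $l+3d$ at $0$. The map $J(\bfx^0)$ is surjective away from $0$, so $E$ is a global section of $I\otimes J(\bfx^0)\mathcal E$. The kernel of $J(\bfx^0)$ on $\mathcal E$ contains $\cT_{\bfx^0}(-l-3d-1)$ with finite colength, so by \eqref{5.2} its $H^1$ vanishes. Hence $E=J(\bfx^0)\bfv$ for some $\bfv\in I\otimes H^0(\mathcal E)$. The tuple $\bfx^*-\bfv$ has the same remainders as $\bfx^*$, and it is the required lift. This proves the claim.

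By smooth base change, it now suffices to prove both assertions with $\cY$ in place of $\cX_\cB$, at a point of $\cW$. Let $\cW^\circ\subset\cW$ be the open set $\lambda\ne0$. On $\cW^\circ$, the conditions \eqref{5.3} involve $\bfn'$ only through its class in $\cQ_G$, where
\[
G=t^{B-l-3d}\pi(t)g(\lambda t)^3 .
\]
Factor the inclusion of $\cW^\circ$ in $\cW$ as the graph $\cW^\circ\to\cW\times\PP$ of $G$, followed by the proper projection $p$.

For either choice of $Y$, the map $\PP\times Y\to\cQ$ is smooth, by Lemma \ref{l4.1}. Smooth base change therefore shows that the direct image along the graph is the pullback to $\cW\times\PP\times Y$ of a single complex on $\cW\times\cQ$, the same for both choices of $Y$. Proper base change for $p$ now gives the first assertion. A complex on $\cB$ that is pulled back from $\cQ_G$ has Fourier transform supported in $\cQ_G^\vee$, and the Fourier transform commutes with $p_*$. This gives the second assertion.
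\end{proof}

\section{The minor arc estimate}
We use the following standard facts from \cite{BBD,Lau}. Pullback to a subvariety and direct image under an affine map preserve $\pD{a}$. If $f$ has fibres of dimension at most $b$, then $f_!$ sends $\pD{a}$ to $\pD{a+b}$. The normalised Fourier transform is an equivalence that is exact for the perverse $t$-structure.

For a complex $\cH$ on $\cB$, restriction of its Fourier transform to $\grm$ and to $\grM$ gives a triangle $\cH_\grm\to\cH\to\cH_\grM$. If $\cH\in\pD{a}$, then also $\cH_\grM\in\pD{a}$.

\begin{lemma}\label{l6.1}
Put $b=\dim Z^+-R$. If $\cH\in\pD{a}(\cB)$ has Fourier transform supported in $\grM$, then $\phi^*\cH\in\pD{a+b}(Z^+)$.
\end{lemma}

\begin{proof}
We may treat separately the restrictions of the Fourier transform to $\{0\}$ and to $\grM\setminus\{0\}$. The first corresponds to a constant complex, for which the assertion is clear.

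For the second, let $\mathcal L$ be the tautological line bundle on $\PP\grM$, and extend by zero from $\grM\setminus\{0\}$ to $\mathcal L$. The functoriality of the Fourier transform shows that $\cH=p_*\rho^*\cH_0$ for some complex $\cH_0$ on $\mathcal L^\vee$. Here $p:\PP\grM\times\cB\to\cB$ is the projection and $\rho:\PP\grM\times\cB\to\mathcal L^\vee$ is the natural map. Both $\rho$ and $\rho\circ(1\times\phi)$ are smooth, the latter by Lemma \ref{l4.1}. It follows that $\phi^!\cH\cong\phi^*\cH(b)[2b]$.

The map $\phi$ is the composition of its graph, which is cut out by $R$ equations, with a smooth projection of relative dimension $\dim Z^+$. Hence $\phi^!\cH\in\pD{a-b}$, and the lemma follows.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t4.2}]
Let $\cK$ be the direct image with compact supports, under $F$, of the constant sheaf on $\{\bfx\in\cA:\bfx\equiv\bfa\pmod\pi\}$. Write $\omega$ for projection to $Y$.

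The action $\nu\cdot(\lambda,\bfx)=(\nu\lambda,\bfx_\nu)$ has positive weights on $\A^1\times\cA$, and $(j_Y)_*\Ql$ is equivariant. For an equivariant complex under such an action, the contraction principle \cite{Bra,Ric} identifies $\omega_!$ with $!$-restriction to the zero section. That section lies in $\lambda=0$, so $\omega_!(j_Y)_*\Ql=0$. The part of $\cX_Y$ where $\lambda\ne0$ is the product of $\G_m$ with the fibre over $1$. Therefore
\begin{equation}\label{6.1}
\omega_!\Psi_Y\cong\omega_!(j_Y)_!\Ql[1]\cong\phi^*\cK\oplus\phi^*\cK(-1)[-1].
\end{equation}
The first isomorphism is compatible with base change. Thus $\phi^*\Psi_\cB\to\Psi_{Z^+}$ becomes an isomorphism after applying $\omega_!$.

Let $\cH_Y$ be the image under $\omega_!$ of the restriction of $\Psi_Y$ to $\cM^\flat\times Y$. The first part of Lemma \ref{l5.1} now shows that
\begin{equation}\label{6.2}
\phi^*\cH_\cB\cong\cH_{Z^+}.
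\end{equation}
The second part shows that $U$ contributes nothing to the minor arcs. So, by \eqref{6.1}, the complex $\cK_\grm$ is a direct summand of $(\cH_\cB)_\grm$.

The domain of the affine map $j_Y$ has dimension at most $1+\mu+\dim Y$. By \eqref{5.1}, we therefore have
\[
\cH_Y\in\pD{\dim Y+\beta},\quad\text{where }\beta=1+2\mu-B/(5K).
\]
It follows from \eqref{6.2} that $\phi^*\cH_\cB$ lies in $\pD{\dim Z^++\beta}$, and from Lemma \ref{l6.1} that the same holds for $\phi^*(\cH_\cB)_\grM$. Consequently
\[
\phi^*\cK_\grm\in\pD{\dim Z^++\beta+1}.
\]

Let $Z'\subseteq Z\times\{0\}$ be the subvariety on which $\bfz$ satisfies the conditions of the box. We conclude that $H^i_c(Z',\phi^*\cK_\grm)=0$ whenever
\[
i>2(k+1)e+k\Lambda+\beta+1 .
\]
The complex $R\Gamma_c(Z',\phi^*\cK_\grm)$ is the compactly supported cohomology attached to the exponential sum in the theorem, shifted by $[2R]$ and twisted by $(R)$. Its Frobenius trace is the left hand side of the asserted estimate. By Deligne \cite{Del}, the eigenvalues on $H^i_c$ have modulus at most $Q^{i/2}$. By Katz \cite{Kat}, their number is $O_e(1)$. Since $(k+1)e+\iota e=(s-K)e$, the theorem follows.
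\end{proof}

\section{The major arc contribution}
Let $v$ be a place of $\F_Q(t)$, possibly infinite. We write $\cO_v$ for the completed local ring, use $v$ also for a uniformiser, and trivialise $\cO(e)$ at $v$. A \emph{local frequency} is an $\F_Q$-linear form $\alpha$ on $\cO_v^k$ that vanishes on $v^h\cO_v^k$ for some $h\ge 0$. We denote the least such $h$ by $h(\alpha)$. Put
\[
I(\alpha)=\int_{\cO_v}\psi(\alpha(y,y^2,\ldots,y^k))\,{\rm d}y,
\]
and let $I(\alpha;\rho)$ be the part of this integral over the residue class $\rho$. Write $\eta=1/(4k)$. The next lemma follows Hua's treatment \cite{Hua} of Tarry's problem.

\begin{lemma}\label{l7.1}
Suppose that $K+3\le u\le s$. Then
\[
\sum_\alpha|v|^{\eta h(\alpha)}|I(\alpha)|^u=1+O(|v|^{-5/4})\quad\text{and}\quad\sum_\alpha|v|^{\eta h(\alpha)}\prod_{i=1}^u|I(\alpha;\rho_i)|\le|v|^{K+1}.
\]
\end{lemma}

\begin{proof}
The substitution $y\mapsto\rho+vy$ gives $|I(\alpha;\rho)|=|v|^{-1}|I(\alpha_\rho)|$. Here $\alpha\mapsto\alpha_\rho$ is a homomorphism with kernel of order $|v|^K$, and $h(\alpha)-k\le h(\alpha_\rho)\le h(\alpha)$.

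When $h(\alpha)=1$, Weil's bound gives $|I(\alpha)|\le k|v|^{-1/2}$. When $h(\alpha)\ge2$, the integral $I(\alpha;\rho)$ vanishes unless $\rho$ is one of the at most $k-1$ roots of the reduced derivative of the phase. So the first sum, truncated at any value of $h(\alpha)$, is a finite number $\Sigma$ satisfying
\[
\Sigma\le1+k^u|v|^{k+\eta-u/2}+k^u|v|^{K+1+k\eta-u}\Sigma .
\]
Both exponents are less than $-5/4$, and the first assertion follows. By H\"older's inequality, the second sum is at most $|v|^{K+k\eta}$ times the first.
\end{proof}

Put $\sigma=\prod_v\sigma_v$, the product being over all places. By orthogonality, $\sigma_v=\sum_\alpha I(\alpha)^s\psi(-\alpha(\bfn))$. On multiplying out, we write $\sigma$ as a series over finite sums of local frequencies $\alpha_v$. We call the divisor $\sum_vh(\alpha_v)v$ the \emph{conductor} of a term. Let $\sigma^{(B)}$ be the sum of the terms whose conductor has degree at most $B$. Lemma \ref{l7.1} gives
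\begin{equation}\label{7.1}
\sigma=1+O(Q^{-1/4})\quad\text{and}\quad\sigma-\sigma^{(B)}\ll Q^{-\eta B}.
\end{equation}
For a box $\cD$, let $\sigma(\cD)$ be the product of the local densities with the conditions of the box imposed. Write $N=(s-K)e$.

\begin{lemma}\label{l7.2}
The number of solutions of \eqref{1.1} in a box $\cD$ is
\[
Q^{N+s-k}\sigma(\cD)+O_e(Q^{N-(s+1)L}).
\]
\end{lemma}

\begin{proof}
The condition that a linear form lie in $\cQ_G^\vee$ is linear in $G$. So every rational point of $\grM$ lies in $\cQ_G^\vee$ for some rational $G$. The extensions of these points to $\bigoplus_j\cP_{je}$ are precisely the sums of local frequencies whose conductor is at most $E+\infty$, for some effective divisor $E$ of degree $B$. Since $2B+2\le e$, distinct sums give distinct linear forms.

Since $B+L+1\le e$, the variables are equidistributed modulo such a conductor together with the points of the box. The contribution of $\grM$ is therefore $Q^{N+s-k}$ times a partial sum of the series for $\sigma(\cD)$, and this partial sum contains all terms whose conductor has degree at most $B$. By Lemma \ref{l7.1}, the omitted terms contribute $O(Q^{(K+1)L-\eta B})$ to the series.

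On the minor arcs, the contribution of $\bfz\in Z$ is bounded by Theorem \ref{t4.2}. By Lemma \ref{l4.1}, there are $O_e(Q^{(k+1)e-\Lambda/k^6})$ other choices for $\bfz$. For each of them, the minor arc contribution is the number of solutions $\bfx$ minus the major arc contribution. The former is $O_e(Q^\mu)$. The latter is $O(Q^{\iota e+r+(K+1)L})$, by Lemma \ref{l7.1} with $u=r$.

All these errors are acceptable, because $B_1$ is large and $B_0$ is large in terms of $B_1$.
\end{proof}

\begin{lemma}\label{l7.3}
If $Q$ is large in terms of $e$, then over $\F_Q$ one has
\[
A^*_{s,k}(\bfn)=Q^{N+s-k}\sigma^{(B)}+O_e(Q^{N-m}).
\]
\end{lemma}

\begin{proof}
The variety of solutions with $\Phi\ne0$ is covered by the open sets on which $\Phi$ is non-zero at a given point of $\PP^1$. After moving that point to $\infty$, the bound following \eqref{5.1} shows that each of them has dimension at most $s+(k+1)e+\mu\le N+(r+2)m$.

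Choose distinct points $t_1,\ldots,t_L\in\F_Q$ in turn, so that each condition $\Phi(\bfx(t_i),\bfz(t_i))=0$ lowers the dimension of what remains. Only $O_e(1)$ values must be avoided at each step. The solutions satisfying all $L$ conditions then number $O_e(Q^{N-m})$.

Classify the other solutions by the first point $t_i$ at which $\Phi$ is non-zero, and by their values at $t_1,\ldots,t_i$. After a M\"obius transformation taking $t_i$ to $\infty$, each class is the set of solutions in a box. There are $O_e(Q^{sL})$ boxes, and we apply Lemma \ref{l7.2} to each. The sum of the densities $\sigma(\cD)$ is
\[
\sigma-\prod_{i=1}^L\sigma'_{t_i}\prod_{v\ne t_1,\ldots,t_L}\sigma_v,
\]
where $\sigma'_v$ is the local density of solutions with $\Phi\equiv0\pmod v$.

At a place $v$ of degree one, Weil's bound shows that the reduced system has $Q^{s-k}+O(Q^{s/2})$ solutions. Any $k$ coordinates of a solution are determined up to order by the others. Each factor of $\Phi$ omits at least $k$ variables, so $\Phi$ vanishes at only $O(Q^{s-k-1})$ solutions. The remaining solutions are non-singular, and by Hensel's lemma they contribute $1+O(1/Q)$ to $\sigma_v$. Lemma \ref{l7.1} now shows that $\sigma'_v\ll1/Q$.

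The sum of the densities is therefore $\sigma+O_e(Q^{-L})$, and the lemma follows from \eqref{7.1}.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t1.1}]
It remains to remove the dependence of the constants on $e$. We use Bombieri's theorem \cite{Bom}: the zeta function of a subvariety of $\A^a$ defined by $b$ equations of degree at most $d$ has at most $(4d+9)^{a+b}$ zeros and poles.

Fix $\bfn$ over $\F_q$, and let $Q$ run over the powers of $q$. Let $Q^{s(e+1)-kd}M_d$ be the number of solutions of
\[
x_1^j+\ldots+x_s^j-n_j=Gy_j\quad(1\le j\le k),
\]
with $x_i\in\cP_e$, $y_j\in\cP_{je-d}$, and $G$ monic of degree at most $d$. Suppose that $d\le B$. By orthogonality, $M_d$ is the sum of the terms of the series for $\sigma$, each weighted by the number of effective divisors of degree $d$ that contain its conductor. For a conductor of degree $d_0\le d$, this weight is $1+Q+\ldots+Q^{d-d_0}$. Hence
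\[
\sigma^{(B)}=M_B-QM_{B-1}.
\]

The quantities $M_d$ and $A^*_{s,k}(\bfn)$ are thus expressed through point counts on $O(e)$ varieties, each defined by $O(e)$ equations of bounded degree in $O(e)$ variables. By Bombieri's theorem, when $Q=q^a$ we have
\[
A^*_{s,k}(\bfn)-Q^{N+s-k}\sigma^{(B)}=\sum_i\pm\gamma_i^a .
\]
Here the complex numbers $\gamma_i$ are independent of $a$, and there are at most $C^e$ of them, with $C$ depending only on $s$ and $k$. Cancel equal terms of opposite sign. On letting $a\to\infty$ in Lemma \ref{l7.3}, we see that each remaining $\gamma_i$ has modulus at most $q^{N-m}$.

Now take $a=1$ and apply \eqref{7.1}. We obtain
\[
A^*_{s,k}(\bfn)=q^{N+s-k}\sigma+O(C^eq^{N-m}).
\]
Since $m\ge e/c$, the error is $O(X^{s-K-1/(2c)})$ once $q\ge C^{2c}$. Finally $q^{s-k}\sigma=\grJ_{s,k}(\bfn)\grS_{s,k}(\bfn)$, so the last assertion of the theorem is contained in \eqref{7.1}.
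\end{proof}

\section{Further remarks}
The geometry of \S\S2 and 3 and the convergence of the singular series require only $K+3$ variables. The remaining $k+1$ variables move the right hand side transversally to the major arcs, and this is what makes the estimate uniform in $\bfn$. We do not know whether they can be dispensed with.

We have not estimated the number of solutions on the hypersurface $\Phi=0$. For a single equation, some such exclusion is needed below the convexity barrier (see \cite{HL}). We have also made no attempt to compute $p_0$ or $\delta$.

Both degenerations used above rescale the variable $t$. We know of no substitute for this operation over $\Z$, where the bound $s\ge k(k+1)$ of \cite{Woo22} is not improved by the present methods.

\end{document}
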